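\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathbb{L}}

\title{Infinitesimal polylogarithmic complexes in weights four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cathelineau defined an infinitesimal version of Goncharov's polylogarithmic complex of weight $n$ and conjectured that it is a resolution of $\Omega^{n-1}$. This was known for $n\le 3$. We prove it for $n=4$ and $n=5$, and in the four highest degrees for every $n$. The results hold for all fields of characteristic 0 and for the local rings of smooth varieties over them. The main tool is an invariant of functional equations of polylogarithms, which we call the defect. We also reduce the conjecture in any given weight to one universal identity, and show that it forces the $m$-logarithm to have functional equations in $m$ essential variables.
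\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic 0. Goncharov \cite{Go1} conjectured that the motivic cohomology of $k$ in weight $n$ is computed by a complex
$$
\B_n(k)\to \B_{n-1}(k)\otimes k^\times\to\cdots\to \B_2(k)\otimes\Lambda^{n-2}k^\times\to\Lambda^nk^\times
$$
made out of the classical polylogarithms. For $n=2$ this is the Bloch complex, whose infinitesimal theory is well developed \cite{Ca1,BE,U1}. In particular, \"Unver \cite{U2} sheafifies it on a square-zero thickening of a smooth variety and computes the resulting cohomology by explicit regulators. One would like to have such complexes in higher weights \cite[\S 3.2]{U3}.

The basic object here is the complex $C_k(n)$ that Cathelineau \cite{Ca2} obtained by differentiating Goncharov's. It lies in degrees $[1,n]$ and ends with $k\otimes\Lambda^{n-1}k^\times$, which maps to $\Omega^{n-1}_k$. Cathelineau's conjecture \cite[Conjecture 2.1]{Go3} says that this makes $C_k(n)$ a resolution. Goncharov showed that the conjecture is equivalent to the assertion that his additive motivic complexes have the cohomology predicted by the $K$-theory of the dual numbers. The statement in degree $n$ and the cases $n\le3$ are due to Cathelineau; see \cite[\S 2.1]{Go3}. We know of no other case in the literature.

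The aim of this paper is to go beyond weight three. We recall the complexes in \S\ref{complexes}. In \S\ref{defect} we attach to each functional equation of the $m$-logarithm its \emph{defect}, an element of the $m$-th symmetric power of Cathelineau's weight two group. The conjecture turns out to say exactly that the defects span these symmetric powers. In \S\ref{hessian} we study the symmetric powers by means of a Hessian. In \S\ref{equations} we show that the defects span for $m=4$, using in turn equations in one, two, three and four variables. This gives the main theorem.

\begin{theorem}\label{main}
Let $A$ be a field of characteristic $0$, or a local ring of a smooth variety over such a field. For every $n\ge2$, we have ${\rm H}^n(C_A(n))=\Omega_A^{n-1}$ and
$$
{\rm H}^i(C_A(n))=0\qquad\text{for } n-3\le i<n .
$$
For $n\le5$, the map $C_A(n)\to\Omega^{n-1}_A[-n]$ is a quasi-isomorphism.
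\end{theorem}

\begin{corollary}\label{global}
Let $2\le n\le5$.

{\rm(i)} If $X/k$ is smooth, then ${\rm H}^i(X,C_X(n))\simeq{\rm H}^{i-n}(X,\Omega_X^{n-1})$ for all $i$. For $i=2n$, this is the formal tangent space to ${\rm CH}^n(X)$ of \cite{GG}.

{\rm(ii)} Goncharov's additive motivic complex $\beta_\bullet(k;n)$ of \cite[\S2.2]{Go3} has the conjectured cohomology: ${\rm H}^i\beta_\bullet(k;n)\simeq\Omega_k^{i-1}$ for $1\le i\le n$.
\end{corollary}

As far as we know, the classical counterpart, the reduction of multiple polylogarithms to classical ones over a general field, is known only up to weight four \cite{Ga2,GR}. We use that result in the last step of the proof.

We do not prove the conjecture in all weights. The next theorem describes what remains. Let $F:=\Q(t_1,t_2,\dots)$, and let $\eta_x$ be the generator attached to $x$ in weight two (\S\ref{two}).

\begin{theorem}\label{criterion}
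For $m\ge2$, the following are equivalent.

{\rm(a)} $C_A(n)$ is a resolution for all $n\le m+1$ and all $A$ as above.

{\rm(b)} $C_F(n)$ is a resolution for all $n\le m+1$.

{\rm(c)} $\eta_{t_1}\cdots\eta_{t_m}$ is an $F$-linear combination of defects of relations in $\B_m(F)$.

\noindent If they hold, then some relation in $\B_m(F)$ is not a sum of relations each of which has its arguments in a subfield of transcendence degree less than $m$.
\end{theorem}

{\bf Notation.} All groups are tensored with $\Q$, and differentials are relative to $\Q$. The letter $A$ denotes a ring as in Theorem \ref{main}, so $\Omega^1_A$ is free. We put $A^\flat:=\{x: x(1-x)\in A^\times\}$, $L:=A^\times\otimes\Q$ and $V:=A\otimes_\Q L$. The class of a unit $x$ in $L$ is written $\log x$. For a linear form $\ell$ on $V$, we abbreviate $\ell(\log x)$ to $\ell(x)$. Symmetric and exterior powers of $A$-modules are taken over $A$.

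\section{The infinitesimal polylogarithmic complexes}\label{complexes}

\subsection{Higher Bloch groups}\label{bloch}
We follow \cite{Go1,Go2}. For $m\ge2$, the group $\B_m(k)$ is generated by the classes $\{x\}_m$ of the symbols $[x]$, $x\in\mathbb P^1(k)$. Put $\delta[x]:=(1-x)\wedge x$ in weight two and $\delta[x]:=\{x\}_{m-1}\otimes x$ in weight $m\ge3$. Call a combination $\xi$ of symbols \emph{closed} if $\delta\xi=0$. The \emph{relations} in $\B_m(k)$ are generated by $[0]$, $[\infty]$ and the elements $\xi(1)-\xi(0)$, with $\xi$ closed over $k(t)$. The map $\delta$ descends to $\B_m(k)$, and there are specialization maps $\B_m(k(t))\to\B_m(k)$. Thus a relation, or a closed element, over $k(t_1,\dots,t_r)$ remains one when it is evaluated at a rational point where all its arguments are regular and different from $0$ and $1$.

We let $\B_m(A)$ be the span of the $\{x\}_m$, $x\in A^\flat$, in $\B_m$ of the fraction field. For a field this is the whole group, since $\{1\}_m$ is a multiple of $\{-1\}_m$. The \emph{symbol} in weight $m$ is the linear map
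$$
[x]\mapsto(\log x)^{m-2}\otimes(\log(1-x)\wedge\log x)\in S^{m-2}L\otimes\Lambda^2L .
$$
It is obtained by iterating $\delta$, so it vanishes on closed elements.

\subsection{Weight two}\label{two}
Let $N=N(A)$ be the kernel of the surjection $V\to\Omega^1_A$ that sends $\log x$ to $dx/x$. It is a free direct summand of $V$. For $x\in A^\flat$, and for units $u$, $v$, $u+v$, it contains
\begin{gather*}
\eta_x:=\log(1-x)+\frac{x}{1-x}\log x,\\
c(u,v):=u\log u+v\log v-(u+v)\log(u+v)=-(u+v)\eta_{-u/v}.
\end{gather*}
We have $\eta_{1/x}=\eta_x$, $\eta_{x^2}=\eta_x+\eta_{-x}$ and
\begin{equation}\label{cocycle}
c(u,v)+c(u+v,w)=c(v,w)+c(u,v+w).
\end{equation}
For fields, the first assertion below is contained in \cite{Ca1}.

\begin{lemma}\label{generic}
The $\eta_x$ generate $N$. If $U\subset\mathbb A^m_\Q$ is open and non-empty, then the products $\eta_{x_1}\cdots\eta_{x_m}$ with $(x_i)\in U(A)$ generate $S^mN$.
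\end{lemma}

\begin{proof}
In $V/\langle\eta_x\rangle$, the map $D(u):=u\log u$ satisfies $D(u+v)=D(u)+D(v)$ whenever $u$, $v$, $u+v$ are units. So it vanishes on non-zero integers. For any $a\in A$, put $D(a):=D(a+j)$ with $j$ a large integer. This is a derivation, and it gives an inverse to $V/\langle\eta_x\rangle\to\Omega^1_A$.

By (\ref{cocycle}), each $\eta_x$ is a combination of three $\eta_y$, whose arguments are non-constant fractional linear functions of $w$. Apply this to each factor of a product, with general $w_1,\dots,w_m\in\Q$.
\end{proof}

Let $\partial:S^mV\to S^{m-1}V\otimes V$ be the differential of polynomials, and let $\nabla$ be its composition with $V\to\Omega^1_A$. Since $V\simeq N\oplus\Omega^1_A$, the Poincar\'e lemma gives the exact sequences
\begin{gather}
0\to S^mN\xrightarrow{\partial}S^{m-1}N\otimes V\to\cdots\to\Lambda^mV\to\Omega^m_A\to0,\label{K1}\\
0\to S^mN\to S^mV\xrightarrow{\nabla}S^{m-1}V\otimes\Omega^1_A\xrightarrow{\nabla}S^{m-2}V\otimes\Omega_A^2.\label{K2}
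\end{gather}

\subsection{Higher weights}
Put $\beta_2:=N$ and $\langle x\rangle_2:=\eta_x$. For $n\ge3$, let $\beta_n$ be the $A$-submodule of $(\beta_{n-1}\otimes L)\oplus(A\otimes\B_{n-1}(A))$ generated by the elements
$$
\langle x\rangle_n:=\langle x\rangle_{n-1}\otimes x+\{x\}_{n-1},\qquad x\in A^\flat .
$$
Cathelineau's generator is $1-x$ times this one. The complex $C_A(n)$ has $\beta_n$ in degree 1, $\Lambda^{n-1}V$ in degree $n$, and
$$
(\beta_{n-p}\otimes\Lambda^pL)\oplus(A\otimes\B_{n-p}(A)\otimes\Lambda^{p-1}L)
$$
in degree $p+1$, for $1\le p\le n-2$. Its differential is given by
\begin{align*}
\langle x\rangle_j\otimes w&\mapsto\langle x\rangle_{j-1}\otimes x\wedge w+\{x\}_{j-1}\otimes w\qquad(j\ge3),\\
\langle x\rangle_2\otimes w&\mapsto\eta_x\wedge w,\qquad\qquad\{x\}_j\otimes w\mapsto-\delta\{x\}_j\wedge w .
\end{align*}
Note that ${\rm H}^1(C_A(n))=0$ by construction. On a smooth variety $X$, the same formulas define a complex $C_X(n)$ of Zariski sheaves whose stalks are these complexes.

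\section{The defect of a functional equation}\label{defect}

\subsection{Definition of the defect}\label{def}
Define a linear map $\Delta_m:A[A^\flat]\to S^mV$ by
$$
\Delta_m[x]:=(\log x)^{m-1}\eta_x .
$$
With $a:=\log x$ and $b:=\log(1-x)$, we have for $m\ge2$
\begin{align*}
\nabla\Delta_m[x]&=(m-1)a^{m-2}\eta_x\otimes\frac{dx}x=(m-1)a^{m-2}\Big(b\otimes\frac{dx}{x}-a\otimes\frac{d(1-x)}{1-x}\Big),\\
\partial\Delta_m[x]&=m\,\Delta_{m-1}[x]\otimes a+a^{m-2}(a\otimes b-b\otimes a).
\end{align*}
The first line, and the last term of the second, are linear functions of the symbol. Suppose that $\xi=\sum c_x[x]$ has zero symbol. Then $\Delta_m\xi\in S^mN$ by (\ref{K2}), and we call this element the \emph{defect} of $\xi$. For a linear form $\ell$ on $V$, put $\iota_\ell\xi:=\sum c_x\ell(x)[x]$. This has zero symbol in weight $m-1$ if $m\ge3$, and
\begin{equation}\label{contract}
(1\otimes\ell)\,\partial\Delta_m\xi=m\,\Delta_{m-1}(\iota_\ell\xi).
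\end{equation}
The inversion relations $[x]+(-1)^m[1/x]$ have zero symbol and zero defect.

Over a field with transcendence basis $x_1,\dots,x_d$, the $\log x_i$ span a complement of $N$. So \emph{a defect may be computed after setting $\log x_i=0$}. This replaces $\log(1-x)$ by $\eta_x$ for each monomial $x$ in the $x_i$. For example, the five-term element
$$
\rho(x,y):=[x]-[y]+\Big[\frac yx\Big]-\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]+\Big[\frac{1-x}{1-y}\Big]
$$
has defect
\begin{equation}\label{five}
\Delta_2\rho(x,y)=\frac{(1-x)(1-y)}{x-y}(\eta_x-\eta_y)^2 .
\end{equation}
In longer computations we use the form
\begin{equation}\label{halves}
\Delta_m[x]=a^{m-1}\Big(b-\frac a2\Big)+\frac12\cdot\frac{1+x}{1-x}\,a^m .
\end{equation}

\subsection{The cohomology of $C_A(n)$}
For $m\ge2$, let $Q_m=Q_m(A)$ be the quotient of $S^mN$ by the submodule generated by the defects of the relations in $\B_m(A)$. Put $Q_0=Q_1=0$. Let $Q(n)$ be the complex with $Q_{n-1-p}\otimes\Lambda^pL$ in degree $p+1$ and with the differential induced by $\partial$.

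\begin{proposition}\label{structure}
We have ${\rm H}^n(C_A(n))=\Omega^{n-1}_A$ and ${\rm H}^i(C_A(n))\simeq{\rm H}^{i-1}(Q(n))$ for $i<n$. If $Q_m=0$, then $Q_j=0$ for all $j\le m$. The complexes $C_A(n)$ with $n\le m+1$ are all resolutions if and only if $Q_m=0$.
\end{proposition}

\begin{proof}
For $m\ge2$, let $D_m$ be the kernel of the surjection $\beta_{m+1}\to A\otimes\B_m(A)$. Put $D_1:=N$ and $D_0:=A$. Since relations are closed, $D_m\subset D_{m-1}\otimes L$. Hence the $D_{n-1-p}\otimes\Lambda^pL$ form a subcomplex of $C_A(n)$. The quotient is the cone of an isomorphism, so it is acyclic.

By induction, multiplication in $S^\bullet V$ gives maps $\beta_{m+1}\to S^mV$ that send $\langle x\rangle_{m+1}$ to $\Delta_m[x]$. They take $D_m$ onto the module generated by the defects of the relations. By (\ref{contract}), they take the inclusion $D_m\subset D_{m-1}\otimes L$ to $\partial/m$. By induction again, they are injective on $D_m$. Up to non-zero scalars in the differentials, our subcomplex therefore embeds in the resolution (\ref{K1}) of $\Omega_A^{n-1}$, with quotient $Q(n)$. This proves the first assertion.

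Choose $\ell$ with $\ell(2)=1$. Since $\log2\in N$, the map $(1\otimes\ell)\partial$ induces surjections $Q_m\to Q_{m-1}$. This proves the second assertion. The third follows by induction from ${\rm H}^2(C_A(m+1))\simeq\ker(Q_m\to Q_{m-1}\otimes L)$, $m\ge2$.
\end{proof}

\section{The Hessian}\label{hessian}

In this section and the next, $A=F=\Q(t_1,t_2,\dots)$ and $\Omega:=\Omega^1_F$.

\subsection{Definition and first properties}\label{first}
Define $H:N\to S^2\Omega$ by
$$
H\Big(\sum a_i\log u_i\Big):=\sum da_i\cdot\frac{du_i}{u_i}.
$$
This is $F$-linear because $\sum a_i\,du_i/u_i=0$. With $\nu(x):=x+x^{-1}-2$, we have
$$
H(\eta_x)=\frac{(dx/x)^2}{\nu(x)},\qquad H(c(u,v))=\frac{(v\,du-u\,dv)^2}{uv(u+v)}.
$$
Let $\det:S^mN\to S^2\Lambda^m\Omega$ be the composition of $S^mH$ with the polarized determinant $\omega_1^2\cdots\omega_m^2\mapsto(\omega_1\wedge\cdots\wedge\omega_m)^2/m!$. It vanishes on $S^mN(K)$ if $K\subset F$ has transcendence degree less than $m$.

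Take a generic configuration of $r$ points on $\mathbb P^1$, that is, an embedding of the function field of $M_{0,r}$ in $F$. Let $N_r\subset N$ and $\Omega_r\subset\Omega$ be spanned by the $\eta_f$ and the $df$, where $f$ runs over the cross-ratios. If the points are $0,\infty,z_1,\dots,z_{r-2}$, then the $\eta_{z_i/z_j}$ with $i<j$ form a basis of the intersection of $N$ with the span of the $\log f$. So this intersection is $N_r$, and
\begin{equation}\label{iso}
H:N_r\xrightarrow{\sim}S^2\Omega_r .
\end{equation}

Finally, let $\Phi$ be a symmetric bilinear form on the symmetric square of a vector space, with $\Phi(\omega^2,\omega^2)=0$ for all $\omega$. Differentiating gives $\Phi(\omega^2,\omega\omega')=0$. Hence, for every scalar $a$,
\begin{equation}\label{shear}
\Phi(\omega^2,(\omega'+a\omega)^2)=\Phi(\omega^2,\omega'^2).
\end{equation}

\subsection{Forms that vanish on squares}

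\begin{proposition}\label{tame}
Let $\Phi$ be a symmetric bilinear form on $N$ with $\Phi(\eta_x,\eta_x)=0$ for all $x\in F\setminus\Q$. Then $\Phi$ factors through $H$ in each variable.
\end{proposition}

\begin{proof}
By (\ref{cocycle}), the $\eta_x$ with $x\notin\Q$ span $N$. Fix such an $x$, and call an element \emph{generic} if it is transcendental over $\Q(x)$. Put
$$
q(u,v):=uv(u+v)\,\Phi(\eta_x,c(u,v)),\qquad q(y):=q(y,1),
$$
with $q(u,v):=0$ if $uv(u+v)=0$. We must show that $q(y)$ is a quadratic form in $dy$. From the definition, $q(u,v)=q(v,u)=q(u,-u-v)$ and $q(au,av)=a^4q(u,v)$.

\emph{Step 1.} Let $y$ be generic, and consider the five points $0,\infty,1,1/x,-y$. Under (\ref{iso}), $\Phi(\omega^2,\omega^2)$ is a binary quartic with five distinct zeros, so it vanishes. By (\ref{shear}), $q(xy)=x^2q(y)$. Together with $q(-1-y)=q(y)$, this gives $q(y+1-x)=q(y)$.

Let $a\in\Q\setminus\{0,-1\}$. Apply (\ref{cocycle}) to $(u,1,a)$ with $u=y+j(1-x)$, where $j$, $j/a$ and $j/(1+a)$ are integers. By periodicity,
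$$
\frac{q(y,1)}{u(u+1)}+\frac{q(y+1,a)}{a(u+1)(u+1+a)}=\frac{q(1,a)}{a(1+a)}+\frac{q(y,1+a)}{(1+a)u(u+1+a)} .
$$
This holds for infinitely many $u$, so it is an identity of rational functions. The value at $\infty$ gives $q(1,a)=0$. The residue at $0$ gives $q(y,1+a)=(1+a)^2q(y,1)$. The diagonal matrices and the symmetries above generate ${\rm GL}_2(\Q)$. Hence
\begin{equation}\label{cov}
q(g(u,v))=\det(g)^2q(u,v)\qquad(g\in{\rm GL}_2(\Q))
\end{equation}
if $u/v$ is generic. Also, $q(u,v)=0$ if $u$ and $v$ are linearly dependent over $\Q$.

\emph{Step 2.} Call a $\Q$-plane in $F$ \emph{good} if (\ref{cov}) holds for its bases. Let $U\subset F$ be a $\Q$-subspace of dimension three in which at most one plane is not good. Write $\hat u:=1\otimes u\in F\otimes_\Q U$, and let $\Pi$ be the two-dimensional kernel of $F\otimes_\Q U\to F$. We claim that some quadratic form $q_U$ on $\Pi$ satisfies
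\begin{equation}\label{qU}
q(u,v)=q_U(v\hat u-u\hat v)\qquad(u,v\in U).
\end{equation}
Choose three good planes in general position. They give three pairwise independent vectors of $\Pi$, so a unique $q_U$ satisfies (\ref{qU}) on them. The expression
$$
\frac{(v\hat u-u\hat v)^2}{uv(u+v)}=\frac{\hat u^2}{u}+\frac{\hat v^2}{v}-\frac{(\hat u+\hat v)^2}{u+v}
$$
satisfies (\ref{cocycle}). So, for a basis $u,v,w$ of $U$, if (\ref{qU}) holds for three of the four pairs in (\ref{cocycle}), it holds for the fourth. Any four planes in general position arise from such a basis. Thus (\ref{qU}) holds on each good plane in general position with the first three. Repeating the argument, it holds on all good planes. One more application gives it for every basis of the remaining plane. This proves the claim.

Any plane $\langle u,v\rangle$ lies in such a $U$: adjoin an element that is transcendental over $\Q(x,u,v)$. So all planes are good, and (\ref{qU}) holds for every $U$.

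\emph{Step 3.} Take $U$ to contain $1$, $u$ and $v$. Then (\ref{qU}) shows that $q(y)$ satisfies the parallelogram law. So $q(y)=b(y,y)$, with $b$ symmetric and biadditive and $b(1,\cdot)=0$. It also shows that
$$
v^4q(u/v)=v^2q(u)-2uv\,b(u,v)+u^2q(v).
$$
Replace $u$ by $uv$, divide by $v^2$ and polarize in $u$. We get
$$
v^2b(u,z)=b(uv,zv)-u\,b(zv,v)-z\,b(uv,v)+uz\,q(v).
$$
Now replace $v$ by $v+a$, $a\in\Q$, and take the coefficient of $a$. The result says that $b(uv,z)-u\,b(v,z)-v\,b(u,z)$ is antisymmetric in $u$ and $z$. It is also symmetric in $u$ and $v$, so it is zero. Hence $b$ is a derivation in each variable, as required.
\end{proof}

\begin{corollary}\label{threefold}
Let $P$ be a linear form on $S^4N$ that kills $\eta_x^2\eta_y\eta_z$ for all algebraically independent $x,y,z$. Then $P$ kills $S^4N(K)$ for every $K\subset F$ of transcendence degree at most three.
\end{corollary}

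\begin{proof}
By (\ref{cocycle}) with transcendental $w$, the form $P$ kills $\eta_x^2S^2N$ for all $x\notin\Q$. So it factors through $H$ in every variable. Let $\Omega'$ be the span of $dK$. Then $P(\omega^2\cdot\omega^2\cdot-)=0$ when $\omega$ is the differential of a $\Q$-linear combination of a transcendence basis of $K$. By Zariski density this holds for all $\omega\in\Omega'$. Any four elements $\omega_i$ of $\Omega'$ are dependent, so $P(\omega_1^2\cdot\omega_2^2\cdot\omega_3^2\cdot\omega_4^2)=0$ by (\ref{shear}).
\end{proof}

\section{Functional equations of the tetralogarithm}\label{equations}

Throughout this section, $P$ is a linear form on $S^4N$ that kills the defects of all closed elements of weight four. We will show that $P=0$.

The equations in two variables below are Kummer's \cite{Le}. Equations whose arguments are products of cross-ratios have been studied by Gangl \cite{Ga1,Ga2} and Radchenko \cite{Ra}. We claim no novelty for the equations themselves, only for the computation of their defects.

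\subsection{A criterion}
Let $Y$ be one of $M_{0,4}$, $M_{0,4}^2$ and $M_{0,6}$, regarded as schemes over $\mathbb Z$. Embed its function field in $F$. By a cross-ratio on $M_{0,4}^2$ we mean one on either factor.

\begin{lemma}\label{complete}
Let $m$ be $3$ or $4$. Let $\xi=\sum c_f[f]$, with $c_f\in\Q$ and with each $f$ a non-constant unit on $Y$. Suppose that
$$
\sum c_f\,{\rm ord}_W(1-f)\,(\log f)^{m-1}=0
$$
for every prime divisor $W$ of $Y$. Then $\xi$ becomes closed after adding a combination of cross-ratios. Moreover, a combination of cross-ratios with zero symbol is a sum of such combinations in one variable each.
\end{lemma}

\begin{proof}
Let $L_Y:=\mathcal O(Y)^\times\otimes\Q$ and $Z:=\ker(\Lambda^2L_Y\to\Omega^2_F)$. By the hypothesis, the symbol of $\xi$ lies in the kernel of
$$
\partial:S^{m-2}L_Y\otimes Z\to S^{m-3}L_Y\otimes\Lambda^3L_Y .
$$
This kernel is dual to the degree $m$ part of $\mathfrak h'/\mathfrak h''$, where $\mathfrak h$ is the holonomy Lie algebra of $Y(\mathbb C)$. Its dimension is the $m$-th Chen rank of $\pi_1(Y(\mathbb C))$ \cite{PS}. This rank is $m-1$ for a free group on two generators, and it is additive for products. For the pure braid group $P_r$ it is $(m-1)\binom{r+1}{4}$ when $m\ge3$ \cite{CS}. As $P_5\simeq\mathbb Z\times\pi_1(M_{0,6}(\mathbb C))$, the dimension is in each case $m-1$ times the number of projections $Y\to M_{0,4}$.

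The cross-ratios of one projection have symbols spanning a space of dimension $m-1$, since $m\le4$. These spaces are independent. For $M_{0,6}$, let $v_{ij}$ be the order of vanishing where the $i$-th and $j$-th points collide. Evaluate $\Lambda^2L_Y$ on $v_{12}\wedge v_{13}$ and differentiate the other factor by $v_{i4}$, $i=1,2,3$. These three maps are jointly injective on the space attached to $\{1,2,3,4\}$, and they kill all the others. This proves the last assertion. It also shows that we can make the symbol of $\xi$ zero by adding cross-ratios.

It remains to see that a combination of units on $Y$ with zero symbol is closed. We use induction on the weight, weight two being clear. In the usual coordinates, the units are, up to sign, monomials in polynomials $p$ of degree one. So $\delta\xi=\sum_p\xi_p\otimes p$, where $\xi_p:=\iota_{{\rm ord}_p}\xi$ is closed by induction. Take $p$ as one of the coordinates and replace it by $tp$. Then $\xi_p$ has the same class as its value at $t=0$. This value involves only $[0]$ and $[\infty]$, so $\delta\xi=0$.
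\end{proof}

We write $+\cdots$ for the cross-ratios that the lemma supplies. The hypothesis also shows that the defect of $\xi+\cdots$ involves only logarithms of units on $Y$.

We will use the following identities. If $r_{ii'}=w_i-w_{i'}$ and $k_i=r_{i,i+1}+r_{i,i+2}$, with indices modulo 3, then
\begin{equation}\label{G2}
k_i^2=2r_{i,i+1}^2+2r_{i,i+2}^2-r_{i+1,i+2}^2,\qquad k_i^3-3r_{i,i+1}^3-3r_{i,i+2}^3=k_1k_2k_3 .
\end{equation}

\subsection{One variable}
Put $(u_1,u_2,u_3):=(x,-1,1-x)$ and $q_u:=x^2-x+1$. Then $\sum u_i=0$, $\sum u_i^2=2q_u$, and $q_u=u_i^2-u_{i+1}u_{i+2}=u_i^2+u_iu_{i'}+u_{i'}^2$ for $i\ne i'$.

\begin{lemma}\label{one}
$P(\eta_x^4)=0$ for every $x\in F\setminus\Q$.
\end{lemma}

\begin{proof}
Let
$$
\xi_i:=\Big[\frac{u_i^2}{u_{i+1}u_{i+2}}\Big]-\sum_{i'\ne i}\Big(\frac19\Big[\frac{u_i^3}{u_{i'}^3}\Big]-3\Big[\frac{u_i}{u_{i'}}\Big]\Big).
$$
Lemma \ref{complete} applies to $\xi_1-\xi_2$ in weight four. The condition is clear along $u_i=u_{i'}$, and along $q_u=0$ it follows from (\ref{G2}). The defect of $\xi_1-\xi_2+\cdots$ is $\phi(x)\eta_x^4$, with $\phi\in\Q(x)$. Setting $\log x=0$, we find that $q_u\phi$ agrees on $q_u=0$ with
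$$
u_2^2-u_1^2-9\Big(\frac{u_1^3}{u_3-u_1}-\frac{u_2^3}{u_3-u_2}\Big).
$$
There $u$ is proportional to $(\zeta,\zeta^2,1)$, with $\zeta$ a primitive cube root of unity. At this point the expression equals $-2(\zeta-\zeta^2)$. So $\phi\ne0$.
\end{proof}

\subsection{Two variables}
Let $x$ and $y$ be algebraically independent, and define $v_j$ and $q_v$ from $y$ as above. For $\sigma\in S_3$, let $W_\sigma\subset M_{0,4}^2$ be the divisor on which $(u_i)$ is proportional to $(v_{\sigma i})$. Put
$$
r^\sigma_{ii'}:=\frac{u_iv_{\sigma i'}}{u_{i'}v_{\sigma i}},\qquad
\kappa_{ij}:=\frac{u_i^2v_{j+1}v_{j+2}}{u_{i+1}u_{i+2}v_j^2},\qquad
w_{ij}:=u_i^2v_{j+1}v_{j+2}-u_{i+1}u_{i+2}v_j^2 .
$$
Then $\kappa_{i,\sigma i}=r^\sigma_{i,i+1}r^\sigma_{i,i+2}$. The divisor of $1-r^\sigma_{ii'}$ is $W_\sigma$. Since $w_{33}=(x-y)(1-xy)$, the divisor of $1-\kappa_{ij}$ is the sum of the two $W_\sigma$ with $\sigma i=j$. By (\ref{G2}) and Lemma \ref{complete}, we obtain closed elements
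\begin{align*}
\mathcal K_{ij}&:=[\kappa_{ij}]+\sum_{\sigma i=j}\big([r^\sigma_{i+1,i+2}]-2[r^\sigma_{i,i+1}]-2[r^\sigma_{i,i+2}]\big)+\cdots,\\
\xi_c&:=\sum_{i,j} c_{ij}[\kappa_{ij}]-3\sum_\sigma\sum_{i\ne i'}c_{i,\sigma i}[r^\sigma_{ii'}]+\cdots
\end{align*}
of weights three and four. Here $c_{ij}=a_i+b_j$, with $\sum a_i=\sum b_j=0$.

\begin{proposition}\label{twovar}
$P(\eta_x^2\eta_y^2)=0$.
\end{proposition}

\begin{proof}
Put $\mathsf x:=(1-x)\eta_x=\sum u_i\log u_i$ and $\mathsf y:=\sum v_j\log v_j$. We first compute $\Delta_3\mathcal K_{33}$ modulo $\mathsf x^3$ and $\mathsf y^3$, setting $\log x=\log y=0$. The contributing arguments are $\kappa_{33}=\nu(x)/\nu(y)$, whose logarithm becomes $2(\eta_x-\eta_y)$, and the four arguments
$$
r=\frac{1-x}{1-y},\quad\frac{y(1-x)}{x(1-y)},\quad-\frac{y(1-x)}{1-y},\quad-\frac{1-x}{x(1-y)},
$$
whose logarithms become $\eta_x-\eta_y$. The first summands in (\ref{halves}) cancel. The second ones give $(\eta_x-\eta_y)^3$ times
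\begin{align*}
4\,\frac{1+\kappa_{33}}{1-\kappa_{33}}-\sum_r\frac{1+r}{1-r}
&=4\,\frac{(x+y)(1+xy)-4xy}{w_{33}}-2\,\frac{1-xy}{x-y}-2\,\frac{x-y}{1-xy}\\
&=-\frac{2(1-x)^2(1-y)^2}{w_{33}} .
\end{align*}
By symmetry, $\Delta_3\mathcal K_{ij}\equiv6\,\mathsf x\mathsf y(v_j\mathsf x-u_i\mathsf y)/w_{ij}$ for all $i$ and $j$.

For a linear form $\ell$, the element $\iota_\ell\xi_c-\sum c_{ij}\ell(\kappa_{ij})\mathcal K_{ij}$ has zero symbol and contains no $\kappa_{ij}$. For each $\sigma$, the three squares $(\log r^\sigma_{i,i+1})^2$ are independent. So, modulo inversion relations, this element contains only cross-ratios, and its defect is a combination of $\mathsf x^3$ and $\mathsf y^3$.

Write $\Delta_4\xi_c=\sum d_p\mathsf x^{4-p}\mathsf y^p$. Take $\ell$ with $\ell(u_i/u_{i'})=(u_i-u_{i'})/2q_u$ and $\ell(v_j)=0$. Then $\ell(\mathsf x)=1$, $\ell(\mathsf y)=0$ and $\ell(\kappa_{ij})=3u_i/2q_u$. Applying (\ref{contract}) to this form and to its analog for $y$, we obtain
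$$
q_ud_1=q_vd_3=12\sum c_{ij}\frac{u_iv_j}{w_{ij}},\qquad q_vd_2=-18\sum c_{ij}\frac{v_j^2}{w_{ij}} .
$$
At $y=0$, the two sums are $2q_u(b_2-b_3)/u_1u_2u_3$ and $-2\sum a_iu_i/u_1u_2u_3$. So they are independent linear forms in $c$. Hence some $F$-linear combination of the $\xi_c$ has $d_1=d_3=0$ and $d_2\ne0$. Lemma \ref{one} finishes the proof.
\end{proof}

\subsection{Three variables}
Fix a generic configuration of six points.

\begin{lemma}\label{divisible}
There is a linear form $\ell$ on $V$ such that $P(n^4)=\det(n^3)\ell(n)$ for all $n\in N_6$. Here $S^2\Lambda^3\Omega_6$ is identified with $F$ by a choice of basis.
\end{lemma}

\begin{proof}
Identify $N_6$ with $S^2\Omega_6$. The differentials of the cross-ratios give five distinct points on each of six distinct lines of the plane $\mathbb P(\Omega_6)$, one line for each five of the six points. No quartic passes through all of them. So the $\eta_f^2$ span the subspace of $S^2N_6$ generated by all the $\omega^2\cdot\omega^2$. By Lemma \ref{one} and Proposition \ref{twovar}, $P$ kills all products of two elements of this subspace.

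Let $n_1:=\omega^2$, $n_2:=\omega\omega'$ and $n_3:=\omega'^2$. The subspace contains $n_1^2$, $n_1n_2$, $n_1n_3+2n_2^2$ and $n_3^2$. Since $n_1^3n_3=n_1^2(n_1n_3+2n_2^2)-2(n_1n_2)^2$, the form $P$ kills every quartic in $n_1$ and $n_3$. So $P(n^4)$ vanishes on the quadratic forms of rank at most two, and it is divisible by the determinant.
\end{proof}

\subsubsection{The units attached to a matching}
Let $M$ be a partition of the six points into three pairs. Let $W_M\subset M_{0,6}$ be the divisor on which some involution of $\mathbb P^1$ exchanges the points of each pair. For a pair $\{p,p'\}$ of $M$, let $f_1$ and $f_2$ be quadratic polynomials vanishing on the other two pairs. The unit
$$
\frac{f_1(p)f_2(p')}{f_2(p)f_1(p')}
$$
is defined up to inversion and equals 1 on $W_M$. Call these three units $e$, $e'$ and $e''$. The stabilizer of $M$ acts on them by all permutations and inversions.

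For explicit formulas, let $M$ consist of $\{z_1,z_3\}$, $\{z_2,z_4\}$ and $\{0,\infty\}$. Put $s_i:=z_i/z_{i+1}$, so that $s_1s_2s_3s_4=1$ and $W_M$ is given by $s_1s_3=1$. For $\{i,j,k,l\}=\{1,2,3,4\}$, put
$$
f_{ij}:=\frac{1-s_i}{1-s_j^{-1}},\qquad g_{ij}:=\frac{(1-s_i)(1-s_j)}{(1-s_k^{-1})(1-s_l^{-1})}.
$$
Then
$$
1-f_{ij}=\frac{1-s_is_j}{1-s_j},\qquad 1-g_{ij}=-\frac{s_l(1-s_is_k)(1-s_js_k)}{(1-s_k)(1-s_l)} .
$$
We have $e=g_{14}$, $e'=g_{12}$ and $e''=s_1s_3$. Hence $ee'=\nu(s_1)/\nu(s_3)$ and $\sqrt{ee'e''}=f_{13}$, where square roots are normalized to be 1 on $W_M$. So $1-e''$ and $1-\sqrt{ee'e''}$ have divisor $W_M$. The divisor of $1-ee'$ is $W_M+W_{M'}$, where $M'$ is obtained by exchanging $z_3$ and $z_4$. Let $\mathcal K(ee')$ denote $\mathcal K_{33}$ with $(x,y)=(s_1,s_3)$. Modulo inversions and cross-ratios, it is the sum of $[ee']$, of
\begin{equation}\label{half}
[e'']-2\big[\sqrt{ee'e''}\big]-2\big[\sqrt{ee'/e''}\big],
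\end{equation}
and of the corresponding expression for $M'$.

\subsubsection{The Hessian of the 22-term relation}
Goncharov's relation for the trilogarithm \cite{Go1}, in its symmetric form (see \cite{Ga1}), says that
$$
\mathcal G_M:=\sum_{i\ne j}[f_{ij}]-\sum_{j=2}^4\big([g_{1j}]+[s_1s_j]\big)+\sum_i[s_i]
$$
has zero symbol in weight three. Modulo inversions and cross-ratios,
\begin{equation}\label{22}
\mathcal G_M\equiv\sum_{\pm,\pm}\big[\sqrt{ee'^{\pm1}e''^{\pm1}}\big]-[e]-[e']-[e''] .
\end{equation}
By the last assertion of Lemma \ref{complete}, $\det\Delta_3\mathcal G_M$ depends only on $M$.

\begin{lemma}\label{hess22}
Let $p_1,\dots,p_6$ be the points, ordered so that the pairs of $M$ are $\{p_1,p_2\}$, $\{p_3,p_4\}$, $\{p_5,p_6\}$, and let $p_{ab}:=p_a-p_b$. Then
$$
\det\Delta_3\mathcal G_M=\frac{p_{12}p_{34}p_{56}}{\prod_{a<b}p_{ab}}\,\Theta,
$$
where $\Theta\ne0$ does not depend on $M$ or on the ordering.
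\end{lemma}

\begin{proof}
Set $\log s_i=0$, and write $\eta_i:=\eta_{s_i}$, $\eta_{ij}:=\eta_{s_is_j}=\eta_{kl}$ and $\nu_i:=\nu(s_i)$. The map $\det$ kills every cubic in $\eta_i$, $\eta_j$, $\eta_{ij}$. So only the three terms $-[g]$, $g=g_{1j}$, contribute. For $g=g_{ij}$, the element $\log g$ becomes $\eta_i+\eta_j-\eta_k-\eta_l$, which we write as $\sum_a\epsilon_a(g)\eta_a$. Also $\log(1-g)-\frac12\log g$ becomes $\eta_{ik}+\eta_{jk}-\frac12\sum\eta_a$.

In (\ref{halves}), the total coefficient of $\eta_{ij}$ is $-2(\eta_i-\eta_j)^2-2(\eta_k-\eta_l)^2$, so this part is also killed. The coefficient of $\eta_i\eta_j\eta_k$ is $-3-3\sum_g\epsilon_l(g)\frac{1+g}{1-g}$. With $\omega:=\frac{ds_1}{s_1}\wedge\frac{ds_2}{s_2}\wedge\frac{ds_3}{s_3}$, we get
$$
\det\Delta_3\mathcal G_M=-\frac{\omega^2}{2\nu_1\nu_2\nu_3\nu_4}\Big(\sum_a\nu_a+\sum_g\frac{1+g}{1-g}\sum_a\epsilon_a(g)\nu_a\Big).
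$$
The identity $\nu(st)-\nu(s)-\nu(t)=(1-s)(1-t)(1+1/st)$ gives
$$
g_{ij}=\frac{\nu(s_is_j)-\nu_i-\nu_j}{\nu(s_is_j)-\nu_k-\nu_l}.
$$
So the summand for $g_{ij}$ is $2\nu(s_is_j)-\sum\nu_a$, and the bracket is
$$
2\sum_{j=2}^4\nu(s_1s_j)-2\sum_a\nu_a=2\prod_a(1-s_a).
$$
Hence $\det\Delta_3\mathcal G_M=-\omega^2/\prod(1-s_a)$. This is the stated formula, with $\Theta$ equal, up to a universal sign, to the square of $dp_1\cdots dp_6/{\rm vol}({\rm PGL}_2)$. That form is $\pm p_{45}p_{46}p_{56}\,dp_1dp_2dp_3$ when $p_4$, $p_5$, $p_6$ are held fixed, and its square is symmetric.
\end{proof}

\subsubsection{An equation on $M_{0,6}$}

\begin{proposition}\label{threevar}
$P$ vanishes on $S^4N_6$.
\end{proposition}

\begin{proof}
Choose a coordinate in which the six points are finite, and divide them into two triples $x_1,x_2,x_3$ and $y_1,y_2,y_3$. Let $M_{ij}$ consist of $\{x_i,y_j\}$, the other two $y$'s and the other two $x$'s. For this matching take
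$$
e=e_{ij}:=\prod_{j'\ne j}\frac{x_i-y_{j'}}{y_j-y_{j'}}\prod_{i'\ne i}\frac{y_j-x_{i'}}{x_i-x_{i'}} .
$$
Put
$$
\xi:=\sum_{i,j}\Big(\frac12\sum_\pm\big([ee'^{\pm1}]+[ee''^{\pm1}]\big)-4\sum_{\pm,\pm}\big[\sqrt{ee'^{\pm1}e''^{\pm1}}\big]-2[e]\Big).
$$
Move the other two $x$'s to $0$ and $\infty$, and let $z_1=x_i$ and $z_3=y_j$. Then $ee'=\nu(z_1/z_2)/\nu(z_3/z_4)$ is symmetric in $z_3$ and $z_4$. So it also occurs in the summand of $M'=M_{ij'}$, where $y_{j'}=z_4$. By symmetry, each product $\kappa=ee'^{\pm1}$ or $ee''^{\pm1}$ occurs twice, once for each component of the divisor of $1-\kappa$. The condition of Lemma \ref{complete} along $W_{M_{ij}}$ is therefore the identity
$$
\sum_\pm\big((a\pm a')^3+(a\pm a'')^3\big)-4\sum_{\pm,\pm}\Big(\frac{a\pm a'\pm a''}2\Big)^3-2a^3=0 .
$$
Replace $\xi$ by the closed element $\xi+\cdots$.

Let $\ell$ be as in Lemma \ref{divisible}. Comparing coefficients in (\ref{half}) and (\ref{22}), we find
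$$
\iota_\ell\xi\equiv\sum_\kappa\ell(\kappa)\mathcal K(\kappa)+2\sum_{i,j}\ell(e_{ij})\mathcal G_{M_{ij}}
$$
modulo inversions and cross-ratios, where $\kappa$ runs over the 18 products. Both sides have zero symbol, and $\det$ kills the defects of equations in at most two variables. By (\ref{contract}),
$$
0=P(\Delta_4\xi)=\tfrac14(\det\otimes\ell)\partial\Delta_4\xi=2\sum_{i,j}\ell(e_{ij})\det\Delta_3\mathcal G_{M_{ij}} .
$$
Put $\alpha_i:=x_{i+1}-x_{i+2}$ and $\alpha'_j:=y_{j+1}-y_{j+2}$. By Lemma \ref{hess22}, the nine determinants are a common non-zero multiple of the $\alpha_i\alpha'_j(x_i-y_j)$. This matrix has zero row and column sums. Also, $\ell(e_{ij})+2\ell(x_i-y_j)$ is the sum of a function of $i$ and a function of $j$. Hence
\begin{equation}\label{ten}
\sum_{i,j}\alpha_i\alpha_j'(x_i-y_j)\,\ell(x_i-y_j)=0 .
\end{equation}

Let $\psi$ be the alternating form on $F^6$ with matrix $p_{ab}\ell(p_{ab})$. Let $E\subset F^6$ be defined by $\sum\gamma_a=\sum\gamma_ap_a=0$. Identify the polynomials $G$ of degree at most three with $E$ by $\gamma_a=G(p_a)/\prod_{b\ne a}p_{ab}$. Then (\ref{ten}), for all divisions into triples, says that $\psi(G,G')=0$ whenever $GG'=\prod(t-p_a)$.

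These elements $G\wedge G'$ span $\Lambda^2E$. Since the configuration is generic, it suffices to check this for one binary sextic. Take $uv(u^4-v^4)$, and write $m_{ij}:=u^{3-i}v^i\wedge u^{3-j}v^j$. The factors $G=uv(u-\zeta v)$, with $\zeta^4=1$, and $G=u(u^2\mp v^2)$ give
$$
-m_{01}-m_{23}+\zeta m_{02}+2\zeta^2m_{12}+\zeta^3m_{13}\quad\text{and}\quad m_{01}-m_{23}\pm(m_{03}+m_{12}).
$$
These six elements form a basis. So $\psi$ vanishes on $E$.

The value of $\psi$ on $(p_{23},p_{31},p_{12},0,0,0)$ and $(p_{24},p_{41},0,p_{12},0,0)$ is $p_{12}$ times the value of $\ell$ on $c(p_{12}p_{34},p_{14}p_{23})$. Thus $\ell$ kills $\eta_f$ for every cross-ratio $f$, and Lemma \ref{divisible} gives the result.
\end{proof}

\subsection{Four variables}
We use the following theorem of Goncharov and Rudenko \cite[\S1.2]{GR}, whose main identity was first found by Gangl \cite{Ga2}. For an infinite field $K$ there is a graded Lie coalgebra $\LL(K)=\LL_1\oplus\cdots\oplus\LL_4$, functorial in $K$, with $\LL_1=K^\times\otimes\Q$. It contains elements $\{x\}_j$ whose cobracket is given by $\delta$. The groups $\LL_2$ and $\LL_3$ are those defined by the five-term and the 22-term relations, so they map to $\B_2$ and $\B_3$. Finally, the component $\LL_4\to\Lambda^2\LL_2$ of the cobracket is surjective, and its kernel is spanned by the $\{x\}_4$.

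The idea of obtaining a functional equation by putting a five-term relation in both factors of $\Lambda^2\LL_2$ is Goncharov's \cite{Go2}. Gangl's version of this equation has 931 terms. We compute its defect without writing them down.

\begin{proposition}\label{fourvar}
$P=0$. Hence the defects of the closed elements span $S^4N$.
\end{proposition}

\begin{proof}
By Proposition \ref{threevar}, applied to the points $0,1,\infty,x,y,z$, and by Corollary \ref{threefold}, $P$ kills $S^4N(K)$ whenever $K$ has transcendence degree at most three. Write $\equiv$ for congruence modulo the $F$-span of these subspaces.

In the Lie algebra ${\rm Hom}(\LL(K),K)$, the elements of degree one are the linear forms $\lambda$ on $V$. Let $\mu$ and $\mu'$ be linear forms that factor through $\Omega^1_K$. Then
$$
\langle\{x\}_2,[\lambda,\mu]\rangle=\lambda(\eta_x)\mu(x),
$$
and in particular $[\mu,\mu']=0$. For $I\in\LL_4(K)$, the iterated cobracket gives an element $\theta(I)\in S^3V\otimes\Omega^1_K$ whose value on $(\lambda,\mu)$ is $3\langle I,[\lambda,[\lambda,[\lambda,\mu]]]\rangle$. We have $\theta(\{x\}_4)=\nabla\Delta_4[x]$. By the Jacobi identity, the derivative of $[\lambda,[\lambda,[\lambda,\mu']]]$ in the direction $\mu$ is
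$$
-[[\lambda,\mu],[\lambda,\mu']]+2[\lambda,[\mu,[\lambda,\mu']]],
$$
and the last term is symmetric in $\mu$ and $\mu'$. So the value of $\nabla\theta(I)$ on $(\lambda,\mu\wedge\mu')$ is $-6\langle I,[[\lambda,\mu],[\lambda,\mu']]\rangle$.

For independent $x$ and $y$, choose $I(x,y)\in\LL_4(\Q(x,y))$ mapping to $\{x\}_2\wedge\{y\}_2$. Then $\nabla\theta(I(x,y))=-6\nabla\Delta_2[x]\wedge\nabla\Delta_2[y]$. By (\ref{K2}), there is $\tau(x,y)\in S^4V$, defined over $\Q(x,y)$, with
$$
\nabla\tau(x,y)=\theta(I(x,y))+6\,\Delta_2[x]\,\nabla\Delta_2[y].
$$
Extend $I$ and $\tau$ bilinearly. Let $\rho:=\rho(t_1,t_2)$ and $\rho':=\rho(t_3,t_4)$, and let $x$ and $y$ run over their respective arguments. The elements
$$
I(x,\rho'),\qquad I(y,\rho),\qquad I(x,y)+I(y,x)
$$
map to zero in $\Lambda^2\LL_2$ over fields of transcendence degree at most three. Over these fields they are therefore the classes of combinations $\xi_x$, $\xi'_y$ and $\xi_{x,y}$ of symbols. We drop $[1]$, whose cobracket is zero. Since $\nabla$ kills $\Delta_2\rho$ and $\Delta_2\rho'$, (\ref{K2}) gives
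\begin{gather*}
\Delta_4\xi_x\equiv\tau(x,\rho'),\qquad\Delta_4\xi'_y\equiv\tau(y,\rho),\\
\Delta_4\xi_{x,y}\equiv\tau(x,y)+\tau(y,x)-6\,\Delta_2[x]\,\Delta_2[y].
\end{gather*}
Sum over $x$ and $y$ with the signs of $\rho$ and $\rho'$, and put $\xi:=\xi_{\rho,\rho'}-\xi_\rho-\xi'_{\rho'}$. Its cobracket is zero, so it is closed. By (\ref{five}),
$$
\Delta_4\xi\equiv-6\,\Delta_2\rho\cdot\Delta_2\rho'\equiv a\,\eta_{t_1}\eta_{t_2}\eta_{t_3}\eta_{t_4}
$$
with $a\ne0$. The same holds for any four algebraically independent elements in place of the $t_i$. By (\ref{cocycle}), these products span $S^4N$.
\end{proof}

\section{Proofs of the theorems}

\emph{Proof of Theorem \ref{criterion}.}
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{structure}. Assume (c). The identity in question involves finitely many variables. Specialize those other than $t_1,\dots,t_m$ to general rational numbers. We get an identity over a non-empty open $U\subset\mathbb A^m_\Q$, on which all coefficients are regular and all arguments lie in $\mathcal O(U)^\flat$. By \S\ref{bloch}, evaluating it shows that $\eta_{x_1}\cdots\eta_{x_m}=0$ in $Q_m(A)$ for $(x_i)\in U(A)$. So $Q_m(A)=0$ by Lemma \ref{generic}, and Proposition \ref{structure} gives (a).

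For the last assertion, note that $\det(\eta_{t_1}\cdots\eta_{t_m})\ne0$. On the other hand, $\det$ kills the defect of any relation whose arguments lie in a field of transcendence degree less than $m$. \hfill$\Box$

\medskip
\emph{Proof of Theorem \ref{main}.}
We verify (c) for $m=4$. By Proposition \ref{fourvar},
$$
\eta_{t_1}\eta_{t_2}\eta_{t_3}\eta_{t_4}=\sum a_j\,\Delta_4\xi_j
$$
with $a_j\in F$ and $\xi_j$ closed. It remains to pass from closed elements to relations. We may substitute for $t_1$ any $x\in F$ outside a finite set not containing $t_1$. The differences $\xi_j(x)-\xi_j(x')$ are relations, so the class of $\Delta_4\xi_j(x)$ in $Q_4(F)$ does not depend on $x$. Hence, for a linear form $P$ on $Q_4(F)$, the value $P(\eta_x\eta_{t_2}\eta_{t_3}\eta_{t_4})$ is given at these $x$ by a rational function $\phi(x)$.

This function satisfies $\phi(x^2)=\phi(x)+\phi(-x)$. Comparing orders shows that it has no pole at $0$ or $\infty$. Every other pole is the square of a pole, so squaring permutes these poles. In the multiplicative local coordinates, it preserves the order $r$ of a pole and multiplies the leading coefficient by $2^r$. Going around a cycle of this permutation gives a contradiction. So $\phi$ is constant, and then $\phi=2\phi$ forces $\phi=0$. Taking $x=t_1$ proves (c).

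By Theorem \ref{criterion} and Proposition \ref{structure}, $Q_m(A)=0$ for $m\le4$, and $C_A(n)$ is a resolution for $n\le5$. For any $n$, the term of $Q(n)$ in degree $i-1$ is $Q_{n+1-i}\otimes\Lambda^{i-2}L$, which vanishes for $i\ge n-3$. Proposition \ref{structure} now gives the remaining assertions. \hfill$\Box$

\medskip
\emph{Proof of Corollary \ref{global}.}
Part (i) follows from the theorem applied to the stalks. For (ii), $\beta_\bullet(k;n)$ is the direct sum of $k[-1]$ and the $C_k(j)$, $2\le j\le n$, up to twisting the action of $k^\times$ \cite[\S2.2]{Go3}. \hfill$\Box$

\section{Higher weights}

By Theorem \ref{main} and Proposition \ref{structure}, the only obstruction in weight six is ${\rm H}^2(C_A(6))\simeq Q_5(A)$. By Theorem \ref{criterion}, its vanishing for $F$ would require a functional equation of the $5$-logarithm in five essential variables. We do not know of such an equation. Gangl \cite{Ga2} records the expectation that the basic equation of the $m$-logarithm depends on $m$ variables. Theorem \ref{criterion} shows that any proof of Cathelineau's conjecture in all weights must produce equations of this kind.

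\end{document}
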